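# Private read and write beyond ACSA-RW: a journaled scheme and matching converses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia and Jafar's ACSA-RW scheme privately reads and updates one of $K$ submodels held by $N$ servers. Its download cost $D$, upload cost $U$ and storage efficiency $\eta$ satisfy $1/D+1/U+\eta\le 1$. In the same model, we give a scheme that breaks this bound and can improve all three quantities at once. At equal communication cost, its storage can be smaller by an unbounded factor. A converse valid for all schemes shows that it approaches the optimal storage efficiency at bounded communication cost. We also prove that ACSA-RW is asymptotically optimal among schemes with minimum-size linear threshold storage, so a different kind of storage is necessary. The download part of that converse proves the conjectured asymptotic capacity of $X$-secure $T$-private retrieval from MDS-coded storage.

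## 1. Model

We use the model of [1]. There are $N$ servers and $K\ge2$ submodels $W_1,\dots,W_K\in\mathbb F_q^L$, initially independent and uniform. After slot $t$, the model is $W^t$ and server $n$ stores $S_n^t$. Entropies are in $q$-ary units.

In slot $t$ a new user has a uniform index $\theta_t\in[K]$, a uniform increment $\Delta_t\in\mathbb F_q^L$, and private randomness. These are independent of each other and of the past.

* **Read.** The user sends queries $Q_n$ that depend only on $\theta_t$ and the private randomness. Each available server returns an answer $A_n$ determined by $(Q_n,S_n^{t-1})$. The user must decode $W^{t-1}_{\theta_t}$.
* **Write.** The user sends messages that may also depend on $\Delta_t$ and the answers. Let $V_n^t$ be everything server $n$ receives in the slot. Each available server computes $S_n^t$ from $(S_n^{t-1},V_n^t)$. The model changes by adding $\Delta_t$ to submodel $\theta_t$.

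In slot $t$, there are $r_t$ servers unavailable for the read and $w_t$ unavailable for the write. The latter keep their old storage. The slot number and the current dropout sets are public. Future dropout sets are unknown.

The *view* of a set of servers is their initial storage and everything they have received. Let $T\ge1$. By the chain rule, the requirements of [1] say that at all times:

* the view of any $T$ servers is independent of the index sequence;
* the view of any $X_\Delta$ servers is independent of the increment sequence;
* the current storage of any $X$ servers is independent of the current model.

The costs $D_t$ and $U_t$ are the expected numbers of downloaded and uploaded symbols, divided by $L$. Our converses use only the standard bounds $\sum_nH(A_n\mid Q_n)\le D_tL$ and $\sum_nH(V_n^t)\le U_tL$. The storage efficiency is $\eta_t=KL/\sum_nH(S_n^t)$. Asymptotic statements let $L\to\infty$ and then $K\to\infty$.

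## 2. Previous work and new results

For an integer $K_c\ge1$, put
$$\kappa=K_c+X,\qquad R=N-\kappa-T+1,\qquad P=X-X_\Delta-T+1,\qquad J=\kappa-X_\Delta-T .$$

### 2.1 Previous work

The main theorem of [1] states that, when $r_t<R$ and $w_t<P$, ACSA-RW achieves
$$D_t=\frac{N-r_t}{R-r_t},\qquad U_t=\frac{N-w_t}{P-w_t},\qquad \eta=\frac{K_c}{N}.\tag{1}$$
The scheme may be run with any $X'\ge X$ in place of $X$. Without dropouts, every choice of $(X',K_c)$ gives equality in
$$\frac1D+\frac1U+\eta\le 1-\frac{X_\Delta+2T-2}{N}.\tag{2}$$
By convexity of $1/x$, (2) also holds for every *mixture*, which splits the submodels into parts and runs ACSA-RW for each part on some subset of the servers. The later storage-constrained schemes of Vithana and Ulukus [2] are essentially such mixtures. I know of no earlier scheme in this model that violates (2) as $K\to\infty$.

Paper [1] leaves open whether (1) is optimal and whether the condition $X\ge T$ is necessary. H. Jia and Z. Jia [3] solved the non-private problem ($T=0$) and noted that no complete converse is known for the private one.

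Even the optimality of the download cost in (1) was a conjecture [4]. It was known for $K_c=1$ [5]. For $X=0$, it was known when $T=1$ [6] and for linear schemes of "full support rank" [7, 8].

### 2.2 A better scheme

**Theorem 1.** Let $q\ge2N$ and $R\ge1$. Let $w\ge0$ satisfy $w<J$ and $w\le X-\max(X_\Delta,T)$. Let $B\ge1$ be an integer and put $\rho=K/B$. For every multiple $L$ of $B\cdot N!$, there is a scheme that works whenever $r_t<R$ and $w_t\le w$, with
$$D_t\le\frac{N-r_t}{R-r_t}+\min\left\{\frac{\rho\,(N-r_t)}{R+T-r_t},\ \frac{N-r_t}{R+2T-r_t},\ \frac{J+X_\Delta}{J-w}\right\}+o(1),$$
$$U_t\le\frac{N-w_t}{J-w_t}+\frac{\rho\,(N-w_t)}{K_c}+o(1),$$
$$\frac1{\eta_t}\le\frac N{K_c}+\frac{N}{J-w}\left(\frac1{2\rho}+\frac1{2K}\right)+o(1).$$
For fixed $N$ and $\rho$, the $o(1)$ terms are $O(K\log K/L)$. Any $X+K_c$ servers can recover the whole model.

Compared with (1), the write parameter $P$ becomes $J=P+K_c-1$. The requirement $X\ge w+X_\Delta+T$ becomes $X\ge w+\max(X_\Delta,T)$. Here are three asymptotic consequences without dropouts.

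**All three quantities can improve at once.** Each ACSA-RW point below meets (2) with equality, so it is Pareto optimal among mixtures.

| $N$ | $X=T=X_\Delta$ | ACSA-RW $(X',K_c)$ | ACSA-RW $(D,U,1/\eta)$ | New $(K_c,\rho)$ | New $(D,U,1/\eta)$ |
|---|---|---|---|---|---|
| 13 | 1 | (6, 6) | (13, 2.60, 2.17) | (10, 6/7) | (7.61, 2.56, 2.14) |
| 100 | 1 | (46, 45) | (11.11, 2.22, 2.22) | (88, 7/10) | (10.10, 1.94, 1.96) |
| 67 | 20 | (42, 3) | (22.33, 22.33, 22.33) | (24, 3/2) | (18.27, 20.94, 8.38) |

**The gain is unbounded.** Let $X=X_\Delta=T$ and $N=3T+7$. By (2), every mixture with $D,U\le N/3$ has $1/\eta\ge N/3$. Theorem 1 with $K_c=T+4$ and $\rho=(T+4)/12$ has $R=J=4$. It gives $D,U\le N/3$ and $1/\eta<7.5$.

**The bound (2) is beaten at every security level.** Fix $X,T,X_\Delta$. Apply Theorem 1 with $X'=\max(X,T,X_\Delta)$, $K_c=N-X'-T$ and $\rho\to1/\sqrt2$. As $N\to\infty$, we get $1/U+\eta\to4-2\sqrt2>1.17$.

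### 2.3 The optimal storage efficiency

Suppose up to $r$ read dropouts and $w$ write dropouts must be tolerated in every slot. Define
$$g_0=N-r-T-\max\{X,\ w+X_\Delta+T\},$$
$$g=N-r-T-\max\{X,\ w+\max(X_\Delta,T)\}.$$
ACSA-RW is feasible exactly when $g_0\ge1$, and its best efficiency is $g_0/N$.

**Theorem 2.**

(a) If $g_0\ge1$, every efficiency below $g/N$ is asymptotically achievable with $D_t$ and $U_t$ bounded independently of $K$.

(b) Let $L\ge2^NK\log_2K$. Consider any scheme, linear or not, with $D_t\le D<K-1$ and $\eta_t\ge\eta>0$ for all times and all allowed dropout patterns. Then
$$\eta\le\frac gN\cdot\frac{K}{K-1-D}.$$

Thus, whenever ACSA-RW is feasible, the optimal efficiency at bounded cost is exactly $g/N$. The same holds at cost $o(K)$. For example, take $X=X_\Delta=T$, $N=3T+1$ and no dropouts. The optimum is $(T+1)/N>1/3$, while ACSA-RW achieves $1/N$.

### 2.4 Optimality of ACSA-RW for its own kind of storage

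Call the storage *tight* if $\kappa\le N$ and, at all times, $H(S_n^t)\le KL/K_c$ for each $n$ and any $\kappa$ servers determine $W^t$. Call it *linear* if $(W^t,S_1^t,\dots,S_N^t)$ is always uniform on one fixed subspace. The storage of ACSA-RW is tight and linear.

**Theorem 3.** Consider any scheme with tight storage and arbitrary read and write protocols. The implied constants below depend only on $N$.

(a) If $K>K_c$ and $w$ write dropouts are tolerated in every slot, then $X\ge T+w$.

(b) If $r_t<R$, then
$$D_t\ge\frac{N-r_t}{R-r_t}-O(K^{-1/2}).$$

(c) Suppose the storage is also linear, $L\ge K$, and the same $w<P$ servers miss every write. Then
$$\liminf_{t\to\infty}\frac1t\sum_{\tau\le t}U_\tau\ge\frac{N-w}{P-w}-O(K^{-1/2}).$$

Part (a) shows that $X\ge T$ is necessary for tight storage. Parts (b) and (c) match (1).

The proof of (b) concerns a single read and does not use writes. Together with the scheme of [4], it shows that the asymptotic zero-error capacity of $X$-secure $T$-private retrieval from MDS-coded storage is $1-(K_c+X+T-1)/N$ whenever this is positive. For $X=0$, this is the $K\to\infty$ form of the conjecture of Freij-Hollanti et al. [9], whose finite-$K$ form is false [10].

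### 2.5 Sources of the ideas

The scheme uses packed secret sharing [11], cross-subspace alignment [5], and the device from [1] of making updates vanish at unavailable servers.

Buffering writes and merging them on a public schedule comes from oblivious RAM [12, 13]. The closest precedent is the write-only ORAM of Roche et al. [14]. Here, buffered writes are read in the same single round as the main storage, and the read itself costs no more than in (1). We also merge one stripe of *every* submodel at a time. This lets the servers discard buffered data publicly and halves the buffer.

The converses use conditionally independent copies of queries, in the spirit of the copy technique of Zhang and Yeung [15].

## 3. Proof of Theorem 1

### 3.1 Sharings

Fix distinct $\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_N\in\mathbb F_q$. Give position $\ell\in[L]$ the point $f_\ell=\beta_i$, where $i\equiv\ell\pmod N$. Any $N$ consecutive positions have distinct points.

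Split $[L]$ into $B$ equal intervals, called *stripes*, numbered modulo $B$. Each stripe divides evenly into runs of any given length at most $N$. Vectors below are indexed by one stripe or by all of $[L]$.

The servers hold a *$d$-sharing* of $v$ if, for each position $\ell$, there is a polynomial $p_\ell$ of degree less than $d$ such that $p_\ell(f_\ell)=v_\ell$ and each server $n$ can compute $p_\ell(\alpha_n)$.

**Packing.** Let $\mathcal D$ be a set of servers, and let $d=a+x+|\mathcal D|\le N$ with $a\ge1$. The procedure $\mathrm{Pack}(v;a,x,\mathcal D)$ splits the positions into runs of length $a$. For each run, it draws a uniform polynomial $p$ of degree less than $d$ subject to
$$p(f_\ell)=v_\ell\ \text{ on the run},\qquad p(\alpha_n)=0\ \text{ for }n\in\mathcal D .$$
It sends $p(\alpha_n)$ to each server $n\notin\mathcal D$.

This gives a $d$-sharing using one symbol per run per server. Servers in $\mathcal D$ need no message, since their values are zero. By interpolation, the values at any $x$ servers outside $\mathcal D$ are uniform. So the law of the values at any $x$ servers does not depend on $v$.

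**Lemma 4 (opening).** A $d$-shared vector of length $m$ can be recovered from any $N'\ge d$ servers by downloading $mN'/(N'-d+1)$ symbols.

*Proof.* Use runs $I$ of length $N'-d+1$. For each run, server $n$ sends $G(\alpha_n)$, where
$$G(z)=\sum_{\ell\in I}p_\ell(z)\prod_{j\in I\setminus\{\ell\}}(z-f_j).$$
Since $\deg G<N'$, the user can interpolate $G$. Each $G(f_\ell)$ is a known nonzero multiple of $v_\ell$. ∎

### 3.2 The scheme

**Queries.** For every $k\in[K]$ and $\beta\in\{\beta_1,\dots,\beta_N\}$, user $t$ independently draws a uniform polynomial $\chi^t_{k,\beta}$ of degree at most $T$ subject to
$$\chi^t_{k,\beta}(\beta)=\mathbf 1[k=\theta_t].$$
The query $Q_n^t$ consists of the $KN$ values of these polynomials at $\alpha_n$. It is sent to each server that is available in either phase. The queries of any $T$ servers are uniform, whatever $\theta_t$ is.

**State.** After slot $t$, call a slot $\tau\ge1$ *pending for stripe $b$* if $t_b\le\tau\le t$. Here $t_b$ is the largest integer at most $t$ that is congruent to $b$ modulo $B$. On stripe $b$, define
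$$F_k=\sum_{\tau\text{ pending for }b}\mathbf 1[\theta_\tau=k]\,\Delta_\tau .$$
The storage has two parts.

* The *main part* is a $\kappa$-sharing of each $W_k^t-F_k$, with one polynomial per run of length $K_c$. Initially it is $\mathrm{Pack}(W_k^0;K_c,X,\varnothing)$.
* The *journal* holds a $(\kappa-T)$-sharing of stripe $b$ of $\Delta_\tau$ whenever $\tau$ is pending for $b$. While $\tau$ is pending for some stripe, a server that took part in write $\tau$ also keeps $Q_n^\tau$ and the public label $(\tau,w_\tau)$. A server that missed write $\tau$ has share zero and stores nothing for it.

Let $p^\tau_\ell$ be the journal polynomial for position $\ell$ of $\Delta_\tau$. The polynomial
$$\sum_{\tau\text{ pending for the stripe of }\ell}\chi^\tau_{k,f_\ell}(z)\,p^\tau_\ell(z)\tag{3}$$
has degree less than $\kappa$ and value $F_{k,\ell}$ at $f_\ell$. Every server can evaluate it at its own point, because the terms for writes it missed are zero.

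So the servers hold $\kappa$-sharings of every $F_k$. Adding the main part gives $\kappa$-sharings of every $W_k^t$. In particular, any $\kappa$ servers can recover the model.

**Read in slot $t$.** Let $u_{k,\ell}$ be the polynomials of the $\kappa$-sharing of $W_k^{t-1}$. Then the polynomials $\sum_k\chi^t_{k,f_\ell}u_{k,\ell}$ form a $(\kappa+T)$-sharing of $W^{t-1}_{\theta_t}$. Since $r_t<R$, at least $\kappa+T$ servers are available. Lemma 4 opens this sharing at normalized cost $(N-r_t)/(R-r_t)$.

In the same answers, the user obtains stripe $b\equiv t\pmod B$ of every $F_k$, written $F_k[b]$. The public parameters determine which of three methods is used.

1. Open the $K$ sharings (3) on stripe $b$. Their total length is $\rho L$, so the cost is $\rho(N-r_t)/(R+T-r_t)$.
2. Open stripe $b$ of each of the at most $B$ pending increments. These are $(\kappa-T)$-sharings of total length at most $L$. The cost is at most $(N-r_t)/(R+2T-r_t)$.
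3. Download the stored journal values for stripe $b$ from $\kappa-T=J+X_\Delta$ servers, and interpolate. The write step below uses runs of length at least $J-w$. So the cost is at most $(J+X_\Delta)/(J-w)$.

Methods 2 and 3 also need the pending indices. For each pending $\tau$, each server either reports that it missed write $\tau$, or sends $w_\tau$ and
$$\sum_k\mathrm{bin}(k)\,\chi^\tau_{k,\beta_1}(\alpha_n),$$
where $\mathrm{bin}(k)$ is the binary expansion of $k$ as a vector over $\mathbb F_q$. At least $N-r_t-w\ge T+1$ servers send this value. Interpolation at $\beta_1$ therefore gives $\theta_\tau$. This takes $O(NB\log K)$ symbols.

**Write in slot $t$.** Let $\mathcal D$ be the set of write dropouts. The user sends two things.

* For every $k$, the user sends $\mathrm{Pack}(F_k[b];K_c,X-w_t,\mathcal D)$. This is a $\kappa$-sharing, which the servers add to the main part.
* The user sends $\mathrm{Pack}(\Delta_t;J-w_t,X_\Delta,\mathcal D)$. This is a $(\kappa-T)$-sharing, which the servers append to the journal.

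Available servers delete all journal data that is no longer pending. Servers in $\mathcal D$ change nothing. This is correct because both sharings vanish there, and expired data can be recognized from its label and ignored.

The first message moves the old pending increments of stripe $b$ into the main part. The second makes $t$ pending for every stripe. Hence the description of the state holds after slot $t$, and correctness follows by induction.

### 3.3 Costs

The download was computed above. Each server available for the write receives
$$\frac{KL}{BK_c}+\frac{L}{J-w_t}$$
symbols. The queries add at most $KN^2$ symbols in total. This gives the upload bound.

The main part has $KL/K_c$ symbols per server. In some order, the $B$ stripes have at most $1,2,\dots,B$ pending slots. So after each write it takes part in, a server holds at most
$$\frac{B(B+1)}2\cdot\frac{L}{B(J-w)}=\frac{(B+1)L}{2(J-w)}$$
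journal values and at most $BKN$ query symbols. Its storage does not change between such writes. Summing over the servers and dividing by $KL$ gives the storage bound.

### 3.4 Privacy and security

Condition on $W^0$, all indices and all increments. Every vector passed to Pack is then fixed. A view consists of independent pieces of four kinds: initial shares, queries, packings of the $F_k[b]$, and packings of the increments.

For a set of at most $\max(T,X_\Delta)\le X-w$ servers, the first and third kinds have fixed laws.

* For $T$ servers, the queries also have a fixed law. The conditional law of the view then depends only on the increments. These are independent of the indices, so $T$-privacy holds.
* For $X_\Delta$ servers, the increment packings have a fixed law. The conditional law of the view then depends only on the indices, so $X_\Delta$-security holds.

For $X$-security, let $Z$ consist of all indices, increments and user randomness. Every upload is a function of $Z$. The initial shares $S^0_{\mathcal X}$ of any $X$ servers are independent of $(W^0,Z)$. The model $W^t$ is $W^0$ plus a function of $Z$, so it is uniform and independent of $(S^0_{\mathcal X},Z)$. This pair determines $S^t_{\mathcal X}$. Theorem 1 follows. ∎

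**Remark.** The last step uses the model's assumption that $W^0$ is uniform, which ACSA-RW does not need. When $X=T=X_\Delta$, as in the table and the unbounded-gain example, we do not need it either: the view of any $X$ servers has a fixed law given all the data. Also, a user learns one stripe of recent increments. The model places no restriction on what users learn.

## 4. Proof of Theorem 2

For (a), apply Theorem 1 with $X'=\max\{X,w+\max(X_\Delta,T)\}$ and $K_c=g$. Then $R=r+1$ and
$$J=N-r-2T-X_\Delta\ge w+g_0>w .$$
Now take $\rho$ to be a large constant.

For (b), write $H_\sigma$ and $I_\sigma$ for quantities conditioned on the indices following a fixed sequence $\sigma$. By privacy, the law of the view of any $T$ servers does not depend on $\sigma$. In particular, neither $H_\sigma(S_n^t)$ nor $H_\sigma(A_n\mid Q_n)$ depends on $\sigma$.

**Lemma 5.** If $|\mathcal A|\ge N-r-T$, then $H_\sigma(W^t\mid S^t_{\mathcal A})\le DL$ for all $\sigma$ and $t$.

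*Proof.* Split the other servers into a set $\mathcal R$ of size at most $r$ and a set $\mathcal T$ of size at most $T$. Let $\mathcal R$ miss the read in slot $t+1$.

The law of $Q_{\mathcal T}$ is the same for every requested index. So we can draw $K$ query tuples, one for each index, that agree on $\mathcal T$ and are independent of the model and the storage. Given these queries, $S_{\mathcal A}^t$ and the common answers $A_{\mathcal T}$ determine all $K$ submodels. Hence
$$H_\sigma(W^t\mid S_{\mathcal A}^t)\le H_\sigma(A_{\mathcal T}\mid Q_{\mathcal T})\le DL.\qquad∎$$

Fix $\varepsilon>0$. Call a set $\mathcal Y$ *blind at time $t$* if, for some $\sigma$,
$$H_\sigma(W^t\mid S^t_{\mathcal Y})\ge(K-1)L-\varepsilon .$$

**Lemma 6.** Assume that always $\eta_t\ge\eta>0$. Fix the dropouts through slot $t_0$, and let a set $\mathcal D$ of at most $w$ servers miss every later write. Let $z=T$, or let $z=X_\Delta$ and $L\ge2^NK\log_2K$. Then there is a time $t>t_0$ at which $\mathcal D\cup\mathcal Z$ is blind for every set $\mathcal Z$ of $z$ servers.

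*Proof.* Let $C=S^{t_0}_{\mathcal D}$, which is the storage of $\mathcal D$ at all later times. Let $\Gamma_s$ be the view of $\mathcal Z$ through slot $s$.

*Case $z=T$.* Choose $m$ with $KL/(\eta m)\le\varepsilon/2$. We construct times $t_0=s_0<s_1<\dots<s_m$.

Given $s_{j-1}$, let $\sigma_j$ access $2,\dots,K$ in the next $K-1$ slots, and access $1$ in every other slot. Under $\sigma_j$, let $\Omega_j$ be the value of $(W_2,\dots,W_K)$ after those $K-1$ slots. It is uniform, independent of $(C,\Gamma_{s_{j-1}})$, and never changes again.

The quantity $I_{\sigma_j}(\Omega_j,C;\Gamma_s)$ is nondecreasing in $s$ and bounded. So we can choose $s_j\ge s_{j-1}+K$ such that, for all $s\ge s_j$ and all $\mathcal Z$,
$$I_{\sigma_j}(\Omega_j,C;\Gamma_s\mid\Gamma_{s_j})\le\varepsilon/2.\tag{4}$$

Put $t=s_m$, fix $\mathcal Z$, and write $S=S^t_{\mathcal Z}$. By privacy, $h_j=H_\sigma(S\mid\Gamma_{s_j})$ does not depend on $\sigma$. Since $h_0\le KL/\eta$, some $j$ has $h_{j-1}-h_j\le\varepsilon/2$. Under $\sigma_j$,
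$$\begin{aligned}I(\Omega_j;C,S)&\le I(\Omega_j;S\mid C,\Gamma_{s_{j-1}})\\&\le I(\Omega_j,C,\Gamma_{s_j};S\mid\Gamma_{s_{j-1}})\\&=h_{j-1}-h_j+I(\Omega_j,C;S\mid\Gamma_{s_j})\le\varepsilon .\end{aligned}$$
The first inequality uses the independence of $\Omega_j$ from $(C,\Gamma_{s_{j-1}})$. The last uses (4) and the fact that $\Gamma_t$ determines $S$. Since $\Omega_j$ is part of $W^t$ and has entropy $(K-1)L$, the set $\mathcal D\cup\mathcal Z$ is blind.

*Case $z=X_\Delta$.* Let $\sigma$ cycle through $[K]$. Put $s_j=t_0+jK$ and $\Omega_j=W^{s_j}$. Under $\sigma$, the variables $\Omega_1,\dots,\Omega_m$ are independent and uniform.

Let $\Gamma=\Gamma_{s_m}$, and let $\Delta$ be the first $s_m$ increments. Without conditioning, $\Gamma$ and $\Delta$ are independent. Conditioning on the first $s_m$ indices multiplies each probability by at most $K^{s_m}$. Mutual information is at most the relative entropy to any product distribution, so
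$$I_\sigma(\Delta;\Gamma)\le s_m\log_qK .$$
The $\Omega_j$ are independent functions of $(W^0,\Delta)$. Therefore
$$\sum_{j=1}^mI_\sigma(\Omega_j;C,\Gamma)\le I_\sigma(W^0,\Delta;C,\Gamma)\le KL+KL/\eta+s_m\log_qK .$$
Sum over the at most $2^{N-1}$ sets $\mathcal Z$ and divide by $m$. As $m\to\infty$, the resulting bound tends to at most $2^{N-1}K\log_qK\le L/2$. So for large $m$, some $j$ has $I_\sigma(\Omega_j;C,\Gamma)\le L$ for every $\mathcal Z$. Take $t=s_j$. ∎

*Proof of Theorem 2(b).* Let $\Lambda=(K-1-D)L-\varepsilon$, with $\varepsilon$ small enough that $\Lambda>0$. Suppose $\mathcal Y$ is blind at time $t$ and $|\mathcal Y\cup\mathcal G|\ge N-r-T$. Then Lemma 5 gives
$$\sum_{n\in\mathcal G}H(S_n^t)\ge H_\sigma(W^t\mid S^t_{\mathcal Y})-H_\sigma(W^t\mid S^t_{\mathcal Y\cup\mathcal G})\ge\Lambda.\tag{5}$$

Put $z=\max(X_\Delta,T)$. Every set of $X$ servers is blind at time $0$. Lemma 6 supplies blind sets of size $\min(N,w+z)$. So if $g\le0$, then (5) with $\mathcal G=\varnothing$ is a contradiction. Hence $g\ge1$.

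If $X\ge w+z$, then (5) holds at time $0$ for every set $\mathcal G$ of size $g$. Averaging shows that the total storage is at least $N\Lambda/g$.

Otherwise, apply Lemma 6 in $w+1$ consecutive phases, each with $|\mathcal D|=w$. At the end of a phase, (5) holds for every $\mathcal G$ of size $g$ disjoint from $\mathcal D$. So the servers outside $\mathcal D$ have average entropy at least $\Lambda/g$.

After each of the first $w$ phases, pick a server outside $\mathcal D$ with entropy at least $\Lambda/g$. Put it in $\mathcal D$ in all later phases, so that its storage is frozen. In the last phase, $\mathcal D$ consists of the $w$ picked servers. At the end of that phase, the total storage is again at least $N\Lambda/g$.

In both cases $KL/\eta\ge N\Lambda/g$. Let $\varepsilon\to0$. ∎

## 5. Proof of Theorem 3

**Lemma 7.** For tight storage, the contents of any $\kappa$ servers are mutually independent. Moreover, for any set $\mathcal X$ of $X$ servers, every $S_n$ is a function of $(W,S_{\mathcal X})$.

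*Proof.* Let $\mathcal K$ consist of $K_c$ servers outside $\mathcal X$, and let $n\in\mathcal K$. Security and recovery give
$$KL=I(W;S_{\mathcal K}\mid S_{\mathcal X})\le(K_c-1)\frac{KL}{K_c}+H(S_n\mid S_{(\mathcal X\cup\mathcal K)\setminus\{n\}})-H(S_{\mathcal K}\mid W,S_{\mathcal X}).$$
Since $H(S_n)\le KL/K_c$, the middle term must equal $H(S_n)$ and the last term must vanish. This holds for every choice of $\mathcal X$, $\mathcal K$ and $n$. ∎

### 5.1 Part (a)

Suppose $X<T+w$. Lemma 6 with $z=T$ gives a blind set of at least $X+1$ servers. Adding at most $K_c-1$ servers to it determines the model. Hence
$$(K-1)L-\varepsilon\le(K_c-1)KL/K_c$$
for every $\varepsilon>0$. This forces $K\le K_c$. ∎

### 5.2 Part (b)

Write $D=D_t$ and drop the time indices. Partition the available servers into sets $\mathcal A,\mathcal I,\mathcal G$ of sizes $T-1$, $\kappa$ and $R-r_t$. For $n\in\mathcal I$, privacy says that $(Q_{\mathcal A},Q_n)$ is independent of $\theta$.

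Let $M=\lceil\sqrt K\rceil$. For each $n\in\mathcal I$, draw extra queries $\hat Q_n^1,\dots,\hat Q_n^M$ from the conditional law of $Q_n$ given $Q_{\mathcal A}$. Given $Q_{\mathcal A}$, these are independent of each other and of everything else. Let $\hat A_n^j$ be server $n$'s answer to $\hat Q_n^j$, and put $C_n^m=(\hat A_n^1,\dots,\hat A_n^m)$.

All information quantities in this subsection are conditioned on $\theta$ and all real and extra queries. These are jointly independent of $(W,S)$. For $0\le m<M$, decodability gives
$$L\le I(W_\theta;A_{\mathcal A},C^m_{\mathcal I})+I(W_\theta;A_{\mathcal I}\mid A_{\mathcal A},C^m_{\mathcal I})+H(A_{\mathcal G}).\tag{6}$$

*First term.* The index $\theta$ is uniform and independent of the queries that produce $(A_{\mathcal A},C_{\mathcal I}^m)$. The submodels are independent. So this term is at most
$$H(A_{\mathcal A},C_{\mathcal I}^m)/K\le MDL/K .$$

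*Second term.* Put $Z=(W_\theta,A_{\mathcal A})$, and let $A_{<n}$ denote the answers of the servers in $\mathcal I$ before $n$. The term is at most
$$\begin{aligned}I(Z;A_{\mathcal I}\mid C^m_{\mathcal I})&=\sum_{n\in\mathcal I}I(Z;A_n\mid C^m_{\mathcal I},A_{<n})\\&\le\sum_{n\in\mathcal I}I(Z,S_{\mathcal I\setminus\{n\}};A_n\mid C_n^m)\\&=\sum_{n\in\mathcal I}I(Z;A_n\mid C_n^m,S_{\mathcal I\setminus\{n\}}).\end{aligned}$$
The inequality holds because the other servers' answers are functions of $S_{\mathcal I\setminus\{n\}}$. The last equality holds because $(A_n,C_n^m)$ is a function of $S_n$, which is independent of $S_{\mathcal I\setminus\{n\}}$ by Lemma 7.

The tuples $(\theta,Q_{\mathcal A},\hat Q_n^{\le m},Q_n)$ and $(\theta,Q_{\mathcal A},\hat Q_n^{\le m},\hat Q_n^{m+1})$ have the same law. So in the $n$th summand we may replace $A_n$ by $\hat A_n^{m+1}$. By the chain rule, its sum over $m=0,\dots,M-1$ is then
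$$I(Z;C_n^M\mid S_{\mathcal I\setminus\{n\}})\le H(Z)\le(1+D)L .$$

Average (6) over $m$ and over all partitions. This gives
$$1\le\frac{MD}K+\frac{\kappa(1+D)}M+\frac{R-r_t}{N-r_t}\,D .$$
If $D>N$, the claim is immediate. Otherwise the first two terms are $O(K^{-1/2})$, and the claim follows. ∎

### 5.3 Part (c)

Let $\mathcal D$ be the set of write dropouts. Choose disjoint sets $\mathcal A,\mathcal Y,\mathcal G$ outside $\mathcal D$, of sizes $T-1$, $X_\Delta$ and $P-w$. Then $\mathcal X=\mathcal D\cup\mathcal A\cup\mathcal Y\cup\mathcal G$ has size $X$. Let $\mathcal K$ consist of $K_c$ other servers.

By Lemma 7 and linearity, there are linear maps such that, throughout the storage subspace,
$$S_n=\varphi_n(W)+\sum_{i\in\mathcal X}\lambda_{n,i}(S_i)\qquad(n\notin\mathcal X).\tag{7}$$
By $X$-security, for each $v\in\mathbb F_q^{KL}$ the subspace contains an element with $W=v$ and $S_{\mathcal X}=0$. Since $\mathcal X\cup\mathcal K$ determines $W$, the map $\varphi=(\varphi_n)_{n\in\mathcal K}$ is injective.

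Fix a slot $\tau$ with index $\theta$ and increment $\Delta$. Put $E_n=S_n^\tau-S_n^{\tau-1}$. Let $\iota_k$ embed $\mathbb F_q^L$ as block $k$ of $\mathbb F_q^{KL}$. Then $(\iota_\theta\Delta,E_1,\dots,E_N)$ lies in the storage subspace, and $E_{\mathcal D}=0$.

**Step 1: each $E_n$ has small entropy.** Let $Z=(\theta,\Delta,V_1^\tau,\dots,V_N^\tau)$. Then $H(Z)\le h:=(U_\tau+2)L$.

Take any set $\mathcal X'$ of $X$ servers that does not contain $n$. Given $Z$, the variable $E_n$ is a function of $S_n^{\tau-1}$. By (7) for $\mathcal X'$, it is also a function of $S^{\tau-1}_{\mathcal X'}$. These two contents are independent by Lemma 7. Hence
$$H(E_n)\le H(Z)+I(S_n^{\tau-1};S_{\mathcal X'}^{\tau-1}\mid Z)\le2h .$$

**Step 2: $E_{\mathcal Y\cup\mathcal G}$ and $\theta$ nearly determine $\Delta$.** For $n\in\mathcal K$, define
$$Y_n=E_n-\sum_{i\in\mathcal A}\lambda_{n,i}(E_i)=\varphi_n(\iota_\theta\Delta)+\sum_{i\in\mathcal Y\cup\mathcal G}\lambda_{n,i}(E_i).\tag{8}$$
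The first expression is a function of the view of $T$ servers. So $Y_n$ is independent of $\theta$, and $H(Y_n)\le2Th$.

Let $\Phi_{n,k}$ be the image of $\varphi_n\iota_k$. The second expression shows that $(E_{\mathcal Y\cup\mathcal G},\theta)$ determines $Y_n\bmod\Phi_{n,\theta}$.

Let $M=\lceil\sqrt K\rceil$. Draw independent uniform indices $k_1,\dots,k_M$, and condition all entropies in this step on them. Put
$$\Psi_n^m=\sum_{j\le m}\Phi_{n,k_j},\qquad a_n(m)=H(Y_n\bmod\Psi_n^m).$$
Since $\theta$ is uniform and independent of $Y_n$, it can play the role of $k_{m+1}$. Thus
$$\begin{aligned}H(Y_n\bmod\Psi_n^m\mid E_{\mathcal Y\cup\mathcal G},\theta)&\le H\big(Y_n\bmod\Psi_n^m\ \big|\ Y_n\bmod(\Psi_n^m+\Phi_{n,\theta}),\ \theta\big)\\&=a_n(m)-a_n(m+1).\end{aligned}$$
By telescoping, for some $m<M$ the sum of these bounds over $n\in\mathcal K$ is at most $2TK_ch/M$.

By (8), the residues $Y_n\bmod\Psi_n^m$ together with $E_{\mathcal Y\cup\mathcal G}$ determine $\iota_\theta\Delta$ modulo the subspace
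$$\mathcal U=\varphi^{-1}\Big(\prod_{n\in\mathcal K}\Psi_n^m\Big).$$
This subspace does not depend on $\theta$. It has dimension at most $K_cML$, because $\varphi$ is injective. Its intersections with the $K$ blocks form a direct sum, so their average dimension is at most $K_cML/K$. Therefore
$$H(\Delta\mid E_{\mathcal Y\cup\mathcal G},\theta)\le\left(\frac{2TK_c(U_\tau+2)}M+\frac{K_cM}K\right)L=:\delta_\tau L.\tag{9}$$

**Step 3: sum over time.** The view of $\mathcal Y$ is independent of $\Delta_1,\dots,\Delta_t$. Together with $S^0_{\mathcal G}$ and the uploads to $\mathcal G$, it determines $E_{\mathcal Y\cup\mathcal G}$ in every slot. Revealing the indices as well and using (9), we obtain
$$tL\le t\log_qK+H(S_{\mathcal G}^0)+\sum_{\tau\le t}\sum_{n\in\mathcal G}H(V_n^\tau)+\sum_{\tau\le t}\delta_\tau L .$$

Let $\bar U$ be the limit inferior in the statement. We may assume $\bar U\le N$. Average over $\mathcal G$, divide by $tL$, and let $t\to\infty$ along a sequence attaining $\bar U$. This gives
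$$1\le\frac{\log_qK}{L}+\frac{P-w}{N-w}\,\bar U+\frac{2TK_c(\bar U+2)}M+\frac{K_cM}K .$$
Since $L\ge K$, every term on the right except the second is $O(K^{-1/2})$. ∎

## 6. What remains open

Theorem 1 enlarges the known achievable region, but it does not dominate ACSA-RW for every choice of parameters. Theorem 2 determines the extreme value of $\eta$, while the full region of triples $(D,U,\eta)$ remains unknown. I also do not know whether Theorem 3(c) holds for nonlinear tight storage.

## References

1. Z. Jia and S. A. Jafar, *X-secure T-private federated submodel learning with elastic dropout resilience*, arXiv:2010.01059.
2. S. Vithana and S. Ulukus, *Private read update write (PRUW) with storage constrained databases*, arXiv:2202.03400; and *Information-theoretically private federated submodel learning with storage constrained databases*, arXiv:2307.06323.
3. H. Jia and Z. Jia, *How to read and update coded distributed storage robustly and optimally?*, arXiv:2408.11467.
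4. Z. Jia and S. A. Jafar, *X-secure T-private information retrieval from MDS coded storage with Byzantine and unresponsive servers*, IEEE Trans. Inf. Theory, 2020.
5. Z. Jia, H. Sun and S. A. Jafar, *Cross subspace alignment and the asymptotic capacity of X-secure T-private information retrieval*, arXiv:1808.07457.
6. K. Banawan and S. Ulukus, *The capacity of private information retrieval from coded databases*, arXiv:1609.08138.
7. L. Holzbaur, R. Freij-Hollanti, J. Li and C. Hollanti, *Toward the capacity of private information retrieval from coded and colluding servers*, IEEE Trans. Inf. Theory, 2022.
8. R. Sun and Y. Zhang, *The capacity of private information retrieval from coded storage systems with colluding, robust and Byzantine servers*, arXiv:2610.37412.
9. R. Freij-Hollanti, O. Gnilke, C. Hollanti and D. Karpuk, *Private information retrieval from coded databases with colluding servers*, SIAM J. Appl. Algebra Geom., 2017.
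10. H. Sun and S. A. Jafar, *Private information retrieval from MDS coded data with colluding servers: settling a conjecture by Freij-Hollanti et al.*, arXiv:1701.07807.
11. M. Franklin and M. Yung, *Communication complexity of secure computation*, STOC 1992.
12. O. Goldreich and R. Ostrovsky, *Software protection and simulation on oblivious RAMs*, J. ACM, 1996.
13. R. Ostrovsky and V. Shoup, *Private information storage*, STOC 1997.
14. D. S. Roche, A. J. Aviv, S. G. Choi and T. Mayberry, *Deterministic, stash-free write-only ORAM*, ACM CCS 2017; IACR ePrint 2017/586.
15. Z. Zhang and R. W. Yeung, *On characterization of entropy function via information inequalities*, IEEE Trans. Inf. Theory, 1998.
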